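\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bB}{\mathbb B}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A midpoint proof for displacement convex games]{A midpoint proof of global well-posedness for master equations of displacement convex potential games}
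\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gangbo and M\'esz\'aros on global classical solutions to the master equation of deterministic, displacement convex potential mean field games. One stability estimate, applied to a single player and then to the population, shows that the average of two equilibria is an equilibrium up to an error which is quadratic in $L^1$. Regularity follows without particle systems, linearized equations or gluing of local solutions. Under the original hypotheses we also find that the spatial gradient of the solution is $C^{1,1}_{\loc}$, and that uniqueness holds among all $C^1$ solutions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This manuscript is concerned with the {\em master equation} of a deterministic mean field game, introduced by P.-L. Lions \cite{Lions}. Let $\cP$ be the space of Borel probability measures on $\R^d$ with finite second moment, equipped with the distance $W_2$. Given a Hamiltonian $H$ and costs $f,u_0:\R^d\times\cP\to\R$, one looks for $u:[0,\infty)\times\R^d\times\cP\to\R$ such that
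\begin{equation}\label{eq:master}\tag{ME}
\left\{
\begin{aligned}
&\partial_tu+H(q,D_qu)+\int_{\R^d}\nabla_wu(t,q,\mu)(y)\cdot D_pH\big(y,D_qu(t,y,\mu)\big)\,\mu(dy)=f(q,\mu),\\
&u(0,\cdot,\cdot)=u_0.
\end{aligned}
\right.
\end{equation}
The game is {\em potential} if $D_qu_0$ and $D_qf$ are the Wasserstein gradients of two functions $\cU_0$ and $\cF$. It is {\em displacement convex} if the associated action is convex after being lifted to the Hilbert space $\bH=L^2((0,1)^d;\R^d)$.

Short time solutions of first order master equations were constructed in \cite{GS,Mayorga}, and global solutions under the Lasry--Lions monotonicity condition, in the presence of noise, in \cite{CDLL,CCD}. Gangbo and M\'esz\'aros \cite[Theorem 4.19]{GM} proved that in the displacement convex potential case \eqref{eq:master} has a unique global classical solution of class $C^{1,1}_{\loc}$. (Statements of \cite{GM} are numbered as in its arXiv version.) They estimate, uniformly in $m$, three derivatives of the value function of $m$ particles, and pass to the limit. Particle systems are also the basis of \cite{LM,JM}.

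A second method starts from a local solution, bounds its derivatives a priori through linearized forward--backward systems, and iterates in time. It was used for displacement monotone games with noise in \cite{GMMZ}. Bansil, M\'esz\'aros and Mou \cite{BMM} and Bensoussan, Wong, Yam and Yuan \cite{BWYY} carried it out without noise, for non-separable Hamiltonians and under their own regularity assumptions. These two works are the closest to ours after \cite{GM}. For the local theory on which the method relies, see \cite{CDbook,MZZ}.

The difficulty in all these proofs is differentiability with respect to the measure. Convexity easily gives an equilibrium trajectory $S[t,x]$ which depends in a Lipschitz way on the random variable $x\in\bH$. However, this map is in general not $C^{1,1}$ from $\bH$ to $\bH$, even without interaction (compare \cite[Appendix A]{GM}). Indeed, if $x^+$ and $x^-$ differ by a unit vector on a set of measure $\e$, then a nonlinear map acting pointwise typically has a second difference of size $\sqrt\e$ in $L^2$, whereas $\|x^+-x^-\|^2=\e$. In $L^1$ that second difference has the right size $\e$.

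\subsection*{Summary of the main results}
We prove the theorem of \cite{GM} by establishing the estimate
\begin{equation}\label{eq:key}\tag{$*$}
\Big\|\frac{S[t^+,x^+]+S[t^-,x^-]}2-S\Big[\frac{t^++t^-}2,\frac{x^++x^-}2\Big]\Big\|_{L^1}
\le C\big(|t^+-t^-|^2+\|x^+-x^-\|_{L^2}^2\big).
\end{equation}
The idea is to let each player respond optimally to the average of the two equilibria. By stability in $\R^d$, each player moves by a quadratic amount, so the population moves by a quadratic amount in $L^1$. The costs are Lipschitz for the $L^1$ norm. Hence the new configuration solves the equilibrium equation up to an error which is quadratic {\em in $L^2$}, and stability in $\bH$ gives \eqref{eq:key}. As a consequence, $u$ and $D_qu$ are both semi-convex and semi-concave, and therefore $C^{1,1}_{\loc}$. No derivative of the flow is ever constructed.

The result is Theorem \ref{thm:main}. It uses only part of the hypotheses of \cite{GM}, and its conclusion is somewhat stronger: the mixed derivatives of $u$ commute everywhere, and uniqueness needs neither a growth condition nor second derivatives.

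Several ingredients are known. The use of a population system together with a tagged player goes back to \cite{BLPR,CCD}. Lemma \ref{lem:stab} combines the usual energy identity for monotone forward--backward systems \cite{HP,Ahuja,CD15,MM} with Zarantonello's contraction argument \cite{Z}. Obtaining $C^{1,1}$ regularity from two-sided bounds on second differences is classical \cite{LL}, and \cite{GM} does so for the potential of the game. Improving an estimate in $W_2$ to one in $W_1$ is a central step of \cite{GMMZ,BMM}, where it concerns the Lipschitz constant of $D_qu$ and uses linearized systems. To our knowledge, the estimate \eqref{eq:key} and its proof by a best response are new. Apart from textbook facts, the only result we quote is the relation \eqref{eq:GT} between Wasserstein and Hilbert gradients.

Section \ref{sec:prelim} states the assumptions and translates them to $\bH$. Section \ref{sec:char} constructs the equilibria and proves \eqref{eq:key}. Section \ref{sec:compare} explains how to return from $\bH$ to $\cP$. The main theorem is proved in Section \ref{sec:master}, and Section \ref{sec:further} records two consequences.

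\section{Preliminaries}\label{sec:prelim}

Let $\Omega=(0,1)^d$ and $\bH=L^2(\Omega;\R^d)$, with norm $\|\cdot\|$ and closed balls $\bB_r$ centered at $0$. We write $\|\cdot\|_1$ for the norm of $L^1(\Omega;\R^d)$, so that $\|\cdot\|_1\le\|\cdot\|$. The law of $x\in\bH$ is $\sharp x$.

We use two conventions. An element of $\bH$ standing in the place of a measure is replaced by its law. An element of $\bH$ standing in the place of a point of $\R^d$ is evaluated pointwise. Thus $\cF(x)=\cF(\sharp x)$ is the {\em lift} of $\cF$, and $D_qf(x,y)$ is the map $\omega\mapsto D_qf(x(\omega),\sharp y)$.

For a pair of objects $a^\pm$ we set $\bar a=\frac12(a^++a^-)$ and $\Delta a=a^+-a^-$. For scalars $t^\pm$ one has
\begin{equation}\label{eq:product}
\overline{ta}=\bar t\,\bar a+\tfrac14\Delta t\,\Delta a.
\end{equation}
A map $\phi$ satisfies the {\em midpoint estimate} on a convex set if, for some $C$ and all $z^\pm$ in that set,
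\[
\big|\tfrac12\big(\phi(z^+)+\phi(z^-)\big)-\phi(\bar z)\big|\le C|\Delta z|^2 .
\]
This is the case when $\phi$ has a Lipschitz derivative. On $\R^n\times\bH$ we always use the Hilbert norm in this definition.

A pair $(x,x')\in\bH^2$ is {\em optimal} if $\|x-x'\|=W_2(\sharp x,\sharp x')$. Every optimal plan is the law of such a pair. We call $x$ {\em simple} if it takes finitely many values, and we note that
\begin{equation}\label{eq:simple}
\text{$(x,x')$ is optimal if $x$ is simple and $\|x'-x\|_{L^\infty}$ is small enough, depending on $x$.}
\end{equation}
Indeed, $x(\omega)$ is then a point of $\spt\sharp x$ nearest to $x'(\omega)$.

Let $Z\subset\R^n$ be convex. A function $\phi:Z\times\cP\to\R$ is {\em differentiable} at $(z,\mu)$ if there are a vector $D_z\phi$ and a field $\nabla_w\phi$ in the $L^2(\mu)$ closure of $\nabla C_c^\infty(\R^d)$ such that
\begin{equation}\label{eq:taylor}
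\phi(z',x')-\phi(z,x)-D_z\phi\cdot(z'-z)-\langle\nabla_w\phi\circ x,x'-x\rangle
\end{equation}
is $o(|z'-z|+\|x'-x\|)$ along optimal pairs $(x,x')$ with $\sharp x=\mu$. By a theorem of Gangbo and Tudorascu \cite{GT}, a function $\cG:\cP\to\R$ is differentiable at $\sharp x$ if and only if its lift is Fr\'echet differentiable at $x$, and then
\begin{equation}\label{eq:GT}
\nabla\cG(x)=\nabla_w\cG(\sharp x)\circ x .
\end{equation}
The next definition is that of \cite[Definitions 3.8 and 3.9]{GM}. As there, ``loc'' refers to bounded sets.

\begin{definition}\label{def:c11}
A continuously differentiable function $\phi$ belongs to $C^{1,1}_{\loc}(Z\times\cP)$ if on each bounded set there is a constant $C$ such that
\begin{itemize}
\item[(1)] $\nabla_w\phi(z,\mu)$ is $C$-Lipschitz on $\spt\mu$;
\item[(2)] the absolute value of \eqref{eq:taylor} is at most $C(|z'-z|^2+\|x'-x\|^2)$ for all optimal pairs.
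\end{itemize}
\end{definition}

\subsection{Assumptions}
Throughout, $(g,\cG)$ stands for either of the pairs $(u_0,\cU_0)$ and $(f,\cF)$. We assume the following.

\begin{itemize}
\item[(A1)] $H,L\in C^2(\R^{2d})$, and $H(q,\cdot)$, $L(q,\cdot)$ are Legendre transforms of each other. The maps $DH$, $D^2H$ and $DL$ are Lipschitz, and $D^2_{vv}L\ge\lambda I$ for some $\lambda>0$.
\item[(A2)] The lift of $\cG$ has a $\kappa$-Lipschitz gradient on $\bH$. The lift of $\cU_0$ is convex, and $\cL(x,a)=\int_\Omega L(x,a)\,d\omega+\cF(x)$ is convex on $\bH^2$.
\item[(A3)] $g\in C^{1,1}_{\loc}(\R^d\times\cP)$ and $D_qg(\cdot,\mu)=\nabla_w\cG(\mu)$. By \eqref{eq:GT}, this gives $\nabla\cG(x)=D_qg(x,x)$.
\item[(A4)] For each $r$ there are a constant $C$ and matrix fields $\Lambda_0,\Lambda_1$ with the following properties. If $x,x'\in\bB_r$ form an optimal pair, $\mu=\sharp x$, $q\in\spt\mu$ and $q'\in\spt\sharp x'$, then
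\begin{multline*}
\Big|D_qg(q',x')-D_qg(q,x)-\Lambda_0(q,\mu)(q'-q)-\int_\Omega\Lambda_1(q,x,\mu)(x'-x)\,d\omega\Big|\\
\le C\big(|q'-q|^2+\|x'-x\|^2\big).
\end{multline*}
Moreover, $\Lambda_1(\cdot,y,\mu)$ is $C$-Lipschitz on $\spt\mu$ for each $y\in\spt\mu$.
\item[(A5)] For $\phi=g$ and $\phi=D_qg$, the map $(y_1,\dots,y_m)\mapsto\phi(q,\frac1m\sum_i\delta_{y_i})$ is $C^1$. For each $r$ there is $C$, independent of $m$, such that its derivative in each $y_i$ is bounded by $C/m$ when $|q|\le r$ and $\frac1m\sum_i|y_i|^2\le r^2$.
\end{itemize}

\begin{remark}\label{rem:hyp}
All of these are among the hypotheses of \cite[Theorem 4.19]{GM}. Conditions {\rm(A1)--(A3)} appear in Subsections 1.1 and 4.2 there. Condition {\rm(A4)} is part of the hypothesis $\cU_0,\cF\in C^{2,1,w}_{\loc}(\cP)$, see \cite[Definition 3.13]{GM}; we use it only for simple $x,x'$. Condition {\rm(A5)} is \cite[Property 2.2(1)(a)]{GM}, which is imposed on $g$ and $D_qg$. The remaining hypotheses, such as the bounds on higher derivatives along empirical measures, will not be needed.
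\end{remark}

From now on $r>0$ is arbitrary, and $C$ denotes constants that depend only on $r$ and the data. Earlier estimates may be applied with a larger radius that depends only on $r$ and the data.

\subsection{Direct consequences of the assumptions}
By (A1), the maps $\Psi(q,p)=(q,D_pH(q,p))$ and $\Psi^{-1}(q,v)=(q,D_vL(q,v))$ have bounded derivatives, and $D\Psi$ is Lipschitz. Hence $D(\Psi^{-1})=(D\Psi)^{-1}\circ\Psi^{-1}$ is Lipschitz. Since $D_qL=-D_qH\circ\Psi^{-1}$, we see that $D^2L$ is Lipschitz. Thus
\begin{equation}\label{eq:midL}
\text{$L$ and $DL$ satisfy the midpoint estimate on $\R^{2d}$.}
\end{equation}
The next lemma contains all that we need about $u_0$ and $f$. For the convexity in (i), compare \cite[Proposition B.6]{GM} and \cite[Lemma 2.3]{MM}.

\begin{lemma}\label{lem:data}
The following hold.
\begin{itemize}
\item[(i)] For every $x\in\bH$, the map $D_qg(\cdot,x)$ is $\kappa$-Lipschitz on $\R^d$, and the functions $u_0(\cdot,x)$ and $(q,v)\mapsto L(q,v)+f(q,x)$ are convex.
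\item[(ii)] For $x,x'\in\bB_r$,
\begin{align*}
|g(q,x)-g(q,x')|&\le C\|x-x'\|_1&&\text{if }|q|\le r,\\
|D_qg(q,x)-D_qg(q,x')|&\le C(1+|q|)\|x-x'\|_1&&\text{for all }q\in\R^d.
\end{align*}
\item[(iii)] The midpoint estimate holds for $g$ on $\{|q|\le r\}\times\bB_r$, and for $D_qg$ on $\R^d\times\bB_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x^\pm$ equal $q^\pm$ on a set $A$ of positive measure, and equal $x$ elsewhere. On $A$ we have $\nabla\cG(x^\pm)=D_qg(q^\pm,x^\pm)$. So (A2), after division by $|A|^{1/2}$, gives
\[
|D_qg(q^+,x^+)-D_qg(q^-,x^-)|\le\kappa|\Delta q|.
\]
Similarly, the monotonicity of $\nabla\cL$ at the points $(x^\pm,v^\pm\mathbf 1_A)$ gives, after division by $|A|$,
\[
\big(DL(q^+,v^+)-DL(q^-,v^-)\big)\cdot(\Delta q,\Delta v)+\big(D_qf(q^+,x^+)-D_qf(q^-,x^-)\big)\cdot\Delta q\ge0 .
\]
The same computation applies to $\cU_0$. We let $|A|\to0$ and use the continuity of $D_qg$.

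\smallskip
Both sides of the inequalities in (ii) and (iii) are continuous. It therefore suffices to prove them for a dense set of pairs in $\bB_{r+1}$.

(ii) Suppose $x,x'$ are constant on the cells of a partition of $\Omega$ into $m$ sets of equal measure. Then (A5) and the mean value theorem give both inequalities for $|q|\le r$, and such pairs are dense.

For general $q$, let $x,x'$ be simple, both equal to $q$ on one set of positive measure and both equal to $0$ on another. These pairs are dense too. Put $x_\theta=x+\theta(x'-x)$ and $\mu_\theta=\sharp x_\theta$. By \eqref{eq:simple} and (A4), the function $\psi(\theta)=D_qg(q,x_\theta)-D_qg(0,x_\theta)$ is differentiable on $[0,1]$, with
\[
|\psi'(\theta)|=\Big|\int_\Omega\big(\Lambda_1(q,x_\theta,\mu_\theta)-\Lambda_1(0,x_\theta,\mu_\theta)\big)(x'-x)\,d\omega\Big|\le C|q|\,\|x'-x\|_1 .
\]
Integrating in $\theta$ and using the case $q=0$, we obtain (ii).

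(iii) Let $\phi$ be $g$ or a component of $D_qg$. We may assume that $x^\pm$ are simple and equal $q^\pm$ on a common set of positive measure. Let $(q_\theta,x_\theta)$, $\theta\in[0,1]$, be the segment from $(q^-,x^-)$ to $(q^+,x^+)$, and put $\psi(\theta)=\phi(q_\theta,x_\theta)$. Note that $q_\theta\in\spt\sharp x_\theta$. By \eqref{eq:simple}, the expansion in (A3) or (A4) applies between $\theta$ and $\theta\pm\e$ when $\e$ is small, depending on $\theta\in(0,1)$. The linear terms cancel in the sum, so
\[
|\psi(\theta+\e)+\psi(\theta-\e)-2\psi(\theta)|\le2K\e^2,\qquad K=C\big(|\Delta q|^2+\|\Delta x\|^2\big).
\]
For $K'>K$, the two continuous functions
\[
\pm\big(\psi(\theta)-(1-\theta)\psi(0)-\theta\psi(1)\big)-K'\theta(1-\theta)
\]
thus have positive second differences of small step at each interior point. They have no interior maximum and they vanish at $0$ and $1$, so they are nonpositive. We conclude by taking $\theta=\frac12$.
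\end{proof}

\section{Regularity estimates for the characteristics}\label{sec:char}

We parametrize all paths by $s\in[0,1]$, so that the horizon $t$ is a parameter in the equations.

\subsection{A stability lemma}\label{sub:stab}
Let $E$ be either $\R^d$ or $\bH$. In this subsection $|\cdot|$ is the norm of $E$, and $|v|_\infty=\sup_s|v_s|$. Let $G,F_s:E\to E$ be $\kappa$-Lipschitz maps, with $F_s(a)$ continuous in $s\in[0,1]$. Assume that
\begin{equation}\label{eq:mono}
G\quad\text{and}\quad(a,v)\mapsto\big(D_qL(a,v)+F_s(a),\,D_vL(a,v)\big)\quad\text{are monotone.}
\end{equation}
Fix $t\in[0,r]$ and $a\in E$. To a velocity $v\in L^2(0,1;E)$ we associate its {\em path}, {\em momentum} and {\em residual}:
\begin{equation}\label{eq:R}
\begin{gathered}
\g_s=a-t\int_s^1v_\tau\,d\tau,\qquad
p_s=G(\g_0)+t\int_0^s\big(D_qL(\g_\tau,v_\tau)+F_\tau(\g_\tau)\big)\,d\tau,\\
R(v)_s=D_vL(\g_s,v_s)-p_s .
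\end{gathered}
\end{equation}
The equation $R(v)=0$ is the Euler--Lagrange equation together with its boundary condition at $s=0$.

\begin{lemma}\label{lem:stab}
The map $R$ has a unique zero $v^*$ in $L^2(0,1;E)$. This zero is continuous, and
\[
|v-v^*|_\infty\le C|R(v)|_\infty\qquad\text{for all }v\in C([0,1];E),
\]
where $C$ depends only on $r$, $\kappa$ and $L$.
\end{lemma}

\begin{proof}
Take two velocities $v^\pm$. Evaluating along their paths, set
\[
m_s=\langle\Delta(D_qL+F_s),\Delta\g_s\rangle+\langle\Delta D_vL,\Delta v_s\rangle ,
\]
which is nonnegative by \eqref{eq:mono}. If $t>0$, then $\Delta v=\Delta\dot\g/t$ and $\Delta\g_1=0$, so an integration by parts gives
\[
\int_0^1\langle\Delta R,\Delta v\rangle\,ds=\int_0^1m_s\,ds+\frac1t\langle\Delta G(\g_0),\Delta\g_0\rangle\ge\int_0^1m_s\,ds .
\]
If $t=0$, the two extreme terms are equal, because $\Delta\g=\Delta p=0$. On the other hand, (A1) gives $m_s\ge\lambda|\Delta v_s|^2-C|\Delta\g_s|(|\Delta\g_s|+|\Delta v_s|)$. Hence
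\[
|\Delta v_s|^2\le Cm_s+C|\Delta\g_s|^2\le Cm_s+C\int_s^1|\Delta v_\tau|^2d\tau .
\]
Gr\"onwall's inequality for $s\mapsto\int_s^1|\Delta v|^2$ now yields
\begin{equation}\label{eq:strong}
\int_0^1|\Delta v|^2ds\le C\int_0^1m_s\,ds\le C\int_0^1\langle\Delta R,\Delta v\rangle\,ds .
\end{equation}
So $R$ is strongly monotone on $L^2(0,1;E)$, and it is clearly Lipschitz. Expanding the square shows that $v\mapsto v-\e R(v)$ is a contraction for small $\e>0$. This gives the unique zero $v^*$.

By Legendre duality, every $v$ satisfies $v=D_pH(\g,p+R(v))$. In particular $v^*$ is continuous. Finally, take $v^+=v$ and $v^-=v^*$. By \eqref{eq:R} and \eqref{eq:strong},
\[
|\Delta\g|_\infty+|\Delta p|_\infty\le C\|\Delta v\|_{L^2(0,1;E)}\le C|R(v)|_\infty .
\]
Since $D_pH$ is Lipschitz, the same bound holds for $|\Delta v|_\infty$.
\end{proof}

\subsection{Best responses and equilibria}
Let $\cX=C([0,1];\bH)$. For $X\in\cX$ we write $\|X\|=\sup_s\|X_s\|$ and $\|X\|_1=\sup_s\|X_s\|_1$. We apply Lemma \ref{lem:stab} in two ways.

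\smallskip
{\it One player.} Given $X\in\cX$, take $E=\R^d$, $a=q$, $G=D_qu_0(\cdot,X_0)$ and $F_s=D_qf(\cdot,X_s)$. Lemma \ref{lem:data}(i) shows that this is allowed. We denote the residual by $R(t,q,X;v)$, its zero by $b(t,q,X)$, and the path of this zero by $\Gamma(t,q,X)$. Then
\begin{equation}\label{eq:S1}
|v-b(t,q,X)|_\infty\le C\,|R(t,q,X;v)|_\infty .
\end{equation}
With $\g$ the path of $v$, the cost
\[
J(t,q,X;v)=u_0(\g_0,X_0)+t\int_0^1\big(L(\g_s,v_s)+f(\g_s,X_s)\big)\,ds
\]
is jointly convex in $(q,v)$. Differentiating and using Fubini's theorem, we find
\begin{equation}\label{eq:gradJ}
\nabla_vJ=tR,\qquad D_qJ=p_1 .
\end{equation}
Thus $b(t,q,X)$ minimizes $J$: it is the {\em best response} to $X$.

\smallskip
{\it The population.} Take $E=\bH$, $a=x$, $G=\nabla\cU_0$ and $F_s=\nabla\cF$, as allowed by (A2). We denote the zero by $V[t,x]$, and call its path $S[t,x]$ the {\em equilibrium}. By (A3) and Fubini's theorem, the residual of a velocity $W$ with path $Y$ is $R(t,x,Y;W)$, evaluated pointwise in $\omega$. Therefore, for $W\in\cX$ with path $Y$,
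\begin{gather}
\|W-V[t,x]\|\le C\,\|R(t,x,Y;W)\|,\label{eq:S2}\\
W=V[t,x]\quad\Longleftrightarrow\quad W(\omega)=b(t,x(\omega),Y)\ \text{ for a.e. }\omega.\label{eq:fixed}
\end{gather}

\begin{lemma}\label{lem:lip}
Let $t,t'\in[0,r]$, $q,q'\in\R^d$, $x,x'\in\bB_r$ and $\|X\|,\|X'\|\le r$. Write $b=b(t,q,X)$, $b'=b(t',q',X')$, $V=V[t,x]$, $V'=V[t',x']$, and similarly for $\Gamma$ and $S$. Then
\begin{itemize}
\item[(i)] $|b|_\infty+|\Gamma|_\infty\le C(1+|q|)$ and $\|V\|+\|S\|\le C$;
\item[(ii)] $|b-b'|_\infty+|\Gamma-\Gamma'|_\infty\le C|q-q'|+C(1+|q|)\big(|t-t'|+\|X-X'\|_1\big)$;
\item[(iii)] $\|V-V'\|+\|S-S'\|\le C\big(|t-t'|+\|x-x'\|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:data} gives $|D_qg(q,X_s)|\le C(1+|q|)$. So (i) follows by taking $v=0$ in \eqref{eq:S1} and $W=0$ in \eqref{eq:S2}.

For (ii), we compare $R(t',q',X';b)$ with $R(t,q,X;b)=0$. Replacing $X$ by $X'$ costs at most $C(1+|q|)\|X-X'\|_1$, by (i) and Lemma \ref{lem:data}(ii). Replacing the factor $t$ in the momentum by $t'$ costs at most $C(1+|q|)|t-t'|$. The path of $b$ moves by at most $|q-q'|+|t-t'|\,|b|_\infty$, and $DL$ and $D_qg(\cdot,X'_s)$ are uniformly Lipschitz. Now \eqref{eq:S1} gives (ii).

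The same comparison proves (iii), using \eqref{eq:S2} and the Lipschitz continuity of $\nabla\cU_0$ and $\nabla\cF$.
\end{proof}

By (i), (ii) and dominated convergence, $b(t,x,X)$ and $\Gamma(t,x,X)$ belong to $\cX$ for all $x\in\bH$.

\subsection{The average of two equilibria}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:mid}
Let $t^\pm\in[0,r]$ and $x^\pm\in\bB_r$. Set $S^\pm=S[t^\pm,x^\pm]$ and $\delta=|\Delta t|+\|\Delta x\|$.
\begin{itemize}
\item[(i)] For any $q^\pm\in\R^d$, the best responses $v^\pm=b(t^\pm,q^\pm,S^\pm)$ and their paths $\g^\pm$ satisfy
\[
|\bar v-b(\bar t,\bar q,\bar S)|_\infty+|\bar\g-\Gamma(\bar t,\bar q,\bar S)|_\infty\le C\rho^2,
\qquad\rho=|\Delta q|+(1+|q^+|)\delta .
\]
\item[(ii)] $\|\bar S-S[\bar t,\bar x]\|_1\le C\delta^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:lip} we have $\|S^\pm\|\le C$, $\|\Delta S\|\le C\delta$ and $|\Delta v|_\infty+|\Delta\g|_\infty\le C\rho$. Let $\g$ be the path of $\bar v$ for the parameters $(\bar t,\bar q)$. By \eqref{eq:product},
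\[
|\bar\g_s-\g_s|=\tfrac14\Big|\Delta t\int_s^1\Delta v\,d\tau\Big|\le C\rho^2 .
\]
Let $\Phi(q,v,x)$ be any of the three functions $D_vL$, $D_qu_0$ and $D_qL+D_qf$ that make up the residual, and put $\Phi^\pm_s=\Phi(\g_s^\pm,v_s^\pm,S_s^\pm)$. Lemma \ref{lem:data}(i)--(ii) gives $|\Delta\Phi_s|\le C\rho$. By \eqref{eq:midL} and Lemma \ref{lem:data}(iii), the average $\bar\Phi_s$ is within $C\rho^2$ of $\Phi(\bar\g_s,\bar v_s,\bar S_s)$. As $\Phi$ is uniformly Lipschitz in $q$, it follows that
\[
|\bar\Phi_s-\Phi(\g_s,\bar v_s,\bar S_s)|\le C\rho^2 .
\]
We now average the two equations $R(t^\pm,q^\pm,S^\pm;v^\pm)=0$, using \eqref{eq:product} for the factor $t$ in the momentum. This gives $|R(\bar t,\bar q,\bar S;\bar v)|_\infty\le C\rho^2$, and \eqref{eq:S1} proves (i).

(ii) Let every player respond to $\bar S$: set $W=b(\bar t,\bar x,\bar S)$, with path $Y=\Gamma(\bar t,\bar x,\bar S)$. We apply (i) with $q^\pm=x^\pm(\omega)$, for which $\g^\pm=S^\pm(\omega)$ by \eqref{eq:fixed}. Integrating over $\Omega$, we obtain
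\begin{equation}\label{eq:L1}
\|Y-\bar S\|_1\le C\int_\Omega\big(|\Delta x|+(1+|x^+|)\delta\big)^2d\omega\le C\delta^2 .
\end{equation}
By Lemma \ref{lem:lip}(i), $|Y(\omega)|_\infty\le C(1+|\bar x(\omega)|)$, and in particular $\|Y\|\le C$. The residuals $R(\bar t,\bar x,Y;W)$ and $R(\bar t,\bar x,\bar S;W)=0$ differ only in the measure argument of $D_qu_0$ and $D_qf$. Lemma \ref{lem:data}(ii) therefore gives
\[
|R(\bar t,\bar x,Y;W)(\omega)|_\infty\le C\big(1+|\bar x(\omega)|\big)\|Y-\bar S\|_1 .
\]
The right-hand side has $L^2(\Omega)$ norm at most $C\delta^2$. By \eqref{eq:S2}, $\|W-V[\bar t,\bar x]\|\le C\delta^2$, and so $\|Y-S[\bar t,\bar x]\|\le C\delta^2$. Together with \eqref{eq:L1}, this proves (ii).
\end{proof}

\section{From regularity on $\bH$ to regularity on $\cP$}\label{sec:compare}

The next lemma is essentially known: see \cite{LL} for Step 1, and \cite[Lemma 3.3]{CD15} or \cite[Lemma 3.11]{GM} for Step 2. We include a proof to keep the argument self-contained. Let $Z=[0,\infty)\times\R^d$.

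\begin{lemma}\label{lem:c11}
Suppose that the lift of $\phi:Z\times\cP\to\R$ is continuous and satisfies the midpoint estimate on bounded convex sets. Then the lift has a gradient which is Lipschitz on bounded sets, and $\phi\in C^{1,1}_{\loc}(Z\times\cP)$. Moreover, $\nabla_w\phi(z,\mu)(y)$ is jointly continuous on $\{(z,\mu,y):y\in\spt\mu\}$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it The lift.} Fix a bounded convex open subset of $Z\times\bH$, with points $\zeta$, on which the midpoint estimate holds with constant $C$. The functions $4C|\zeta|^2\pm\phi(\zeta)$ are continuous and midpoint convex, hence convex, and so they have subgradients at every point. The resulting lower and upper expansions of $\phi$ must have the same linear term. Thus $\phi$ is differentiable and
\begin{equation}\label{eq:exp}
|\phi(\zeta')-\phi(\zeta)-\langle\nabla\phi(\zeta),\zeta'-\zeta\rangle|\le4C|\zeta'-\zeta|^2 .
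\end{equation}
Let $\zeta,\zeta'$ lie in a small ball and let $|k|=|\zeta'-\zeta|$. Combining \eqref{eq:exp} for the pairs $(\zeta,\zeta'+k)$, $(\zeta',\zeta'+k)$ and $(\zeta,\zeta')$, we get $|\langle\nabla\phi(\zeta')-\nabla\phi(\zeta),k\rangle|\le24C|k|^2$. So $\nabla\phi$ is $K$-Lipschitz with $K=24C$, first locally and then on the whole convex set. The gradient and \eqref{eq:exp} extend to the closure. By \eqref{eq:GT}, $\phi$ is differentiable on $Z\times\cP$ and satisfies Definition \ref{def:c11}(2).

{\bf Step 2.} {\it The Lipschitz bound on the support.} Let $\xi$ be a Borel representative of $\nabla_w\phi(z,\mu)$. By Step 1 and \eqref{eq:GT},
\[
\|\xi\circ x-\xi\circ x'\|\le K\|x-x'\|\qquad\text{whenever }\sharp x=\sharp x'=\mu .
\]
Let $N=\{(a,a'):|\xi(a)-\xi(a')|>K|a-a'|\}$, and let $x,y\in\bH$ be independent with law $\mu$. Define $x'=y$ where $(x,y)\in N$, and $x'=x$ elsewhere. Since $N$ is symmetric, $\sharp x'=\mu$. The inequality above then forces $(\mu\otimes\mu)(N)=0$. Consequently, any two points $(a,\alpha)$, $(a',\alpha')$ in the support of the law of $(x,\xi\circ x)$ satisfy $|\alpha-\alpha'|\le K|a-a'|$. This support is therefore the graph of a $K$-Lipschitz version of $\xi$ on $\spt\mu$.

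{\bf Step 3.} {\it Continuity.} Let $(z_n,\mu_n,y_n)\to(z,\mu,y)$, with $y_n\in\spt\mu_n$ and $y\in\spt\mu$. Choose $x_n\to x$ in $\bH$ with laws $\mu_n$ and $\mu$. Extend the fields $\nabla_w\phi(z_n,\mu_n)$ to equi-Lipschitz maps $\xi_n$ on $\R^d$. By Step 1, $\xi_n\circ x_n\to\xi\circ x$ in $\bH$, so $\xi_n\to\xi$ in $L^2(\mu)$. Equi-Lipschitz maps which converge in $L^2(\mu)$ converge at every point of $\spt\mu$. Hence $\xi_n(y_n)\to\xi(y)$.
\end{proof}

\section{Global well-posedness of the scalar master equation}\label{sec:master}

We use the notion of solution of \cite[Definition 4.6]{GM}.

\begin{definition}\label{def:classical}
A {\em classical solution} of \eqref{eq:master} is a function $u$ which is continuous for $t\ge0$, is continuously differentiable for $t>0$, satisfies \eqref{eq:master} at every point, and has the following two properties.
\begin{itemize}
\item[(1)] $D_qu(t,\cdot,\mu)$ is Lipschitz on $\R^d$, uniformly for $(t,\mu)$ in bounded sets.
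\item[(2)] For every $\mu$ and almost every $(t,q)$, the derivatives $D_q\nabla_wu$ and $\nabla_wD_qu$ exist in $L^2(\mu)$, and
\[
\int_{\R^d}\big(D_q\nabla_wu-\nabla_wD_qu\big)(t,q,\mu)(y)\,D_pH\big(y,D_qu(t,y,\mu)\big)\,\mu(dy)=0 .
\]
\end{itemize}
\end{definition}

The candidate is, as in \cite{GM}, the optimal cost of a player who faces the equilibrium. For $t\ge0$, $q\in\R^d$ and $x\in\bH$, let $S=S[t,x]$ and $v=b(t,q,S)$, and define
\begin{equation}\label{eq:u}
u(t,q,x)=J(t,q,S;v),\qquad P(t,q,x)=D_vL(q,v_1).
\end{equation}
These depend on $x$ only through its law. Indeed, if $\sharp x'=\sharp x$, then $Y=\Gamma(t,x',S)$ has the same law as $S=\Gamma(t,x,S)$ at each time. So $b(t,\cdot,Y)=b(t,\cdot,S)$, and \eqref{eq:fixed} shows that $Y=S[t,x']$.

\begin{proposition}\label{prop:reg}
The function $u$ and the components of $P$ satisfy the hypotheses of Lemma \ref{lem:c11}. Moreover, $D_qu=P$.
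\end{proposition}

\begin{proof}
Take two points $(t^\pm,q^\pm,x^\pm)$ at distance $\e$ in a bounded convex set. Let $(\g^\pm,v^\pm,S^\pm)$ be the corresponding paths and velocities, and let $(\g,v,S)$ be those of the midpoint $(\bar t,\bar q,\bar x)$. By Lemma \ref{lem:lip} all of them are bounded, and
\[
|\Delta\g|_\infty+|\Delta v|_\infty+\|\Delta S\|\le C\e .
\]
Proposition \ref{prop:mid}, together with Lemma \ref{lem:lip}(ii) to replace $\bar S$ by $S$ in the best response, gives
\[
|\bar\g-\g|_\infty+|\bar v-v|_\infty+\|\bar S-S\|_1\le C\e^2 .
\]
Let $\Phi(q,v,x)$ be one of $u_0$, $L+f$ and $D_vL$. By Lemma \ref{lem:data} and \eqref{eq:midL}, on bounded sets $\Phi$ satisfies the midpoint estimate and is Lipschitz for the norm $|q|+|v|+\|x\|_1$. Hence the values $\Phi_s^\pm=\Phi(\g^\pm_s,v^\pm_s,S^\pm_s)$ satisfy
\[
|\Delta\Phi_s|\le C\e,\qquad|\bar\Phi_s-\Phi(\g_s,v_s,S_s)|\le C\e^2 .
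\]
Inserting this in \eqref{eq:u} and using \eqref{eq:product}, we find that $u$ and $P$ are continuous and satisfy the midpoint estimate.

Finally, at the best response we have $R=0$, and so $p_1=P$. By \eqref{eq:gradJ} and the convexity of $J$, the vector $P$ is a subgradient of $u(t,\cdot,x)$ at $q$. Since $u$ is differentiable, $D_qu=P$.
\end{proof}

We can now prove the main theorem. By Remark \ref{rem:hyp}, it contains \cite[Theorem 4.19]{GM}.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A5)}. Then \eqref{eq:master} has a unique global classical solution of class $C^{1,1}_{\loc}([0,\infty)\times\R^d\times\cP)$, namely the function $u$ in \eqref{eq:u}. More precisely:
\begin{itemize}
\item[(i)] The components of $D_qu$ also belong to this class, and $D_q\nabla_wu=\nabla_wD_qu$ at every point.
\item[(ii)] Let $0<T\le\infty$. Suppose that $w$ is continuous on $[0,T)\times\R^d\times\cP$, is differentiable with $D_qw$ continuous for $t>0$, and satisfies \eqref{eq:master}. Then $w=u$ for $t<T$.
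\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1.} {\it Regularity.} By Proposition \ref{prop:reg} and Lemma \ref{lem:c11}, both $u$ and $D_qu$ are of class $C^{1,1}_{\loc}$. Since $D_qu=D_vL(q,b(t,q,S)_1)$, Lemma \ref{lem:lip}(ii) gives Definition \ref{def:classical}(1). Next, we differentiate in $x$ the identity
\[
u(t,q+he_i,x)-u(t,q,x)=\int_0^h\partial_{q_i}u(t,q+\theta e_i,x)\,d\theta .
\]
This is legitimate because the lift of $\partial_{q_i}u$ has a locally Lipschitz gradient. We obtain
\[
\nabla_wu(t,q+he_i,\mu)-\nabla_wu(t,q,\mu)=\int_0^h\nabla_w\partial_{q_i}u(t,q+\theta e_i,\mu)\,d\theta
\]
in $L^2(\mu)$, and by the continuity in Lemma \ref{lem:c11} also at each point of $\spt\mu$. In both senses the integrand is continuous in $\theta$. So $D_q\nabla_wu$ exists and equals $\nabla_wD_qu$. This proves (i) and Definition \ref{def:classical}(2).

\smallskip
{\bf Step 2.} {\it The equation.} For $t=0$ all paths are constant, so $u(0,\cdot,\cdot)=u_0$. Let $t>0$ and $\sharp x=\mu$, and write $V=V[t,x]$, $S=S[t,x]$, $v=b(t,q,S)$, $\g=\Gamma(t,q,S)$. Fix $\theta\in(0,1]$. A change of variables in \eqref{eq:R} shows that $s\mapsto V_{\theta s}$ has zero residual for the parameters $(\theta t,S_\theta)$. Likewise, $s\mapsto v_{\theta s}$ has zero residual for the parameters $(\theta t,\g_\theta)$ and the population $s\mapsto S_{\theta s}$. By uniqueness of the zeros,
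\[
u(\theta t,\g_\theta,S_\theta)=u_0(\g_0,S_0)+t\int_0^\theta\big(L(\g_s,v_s)+f(\g_s,S_s)\big)\,ds .
\]
The lift of $u$ and the curves $\g$, $S$ are $C^1$. Differentiating at $\theta=1$ and dividing by $t$, we get
\[
\partial_tu+D_qu\cdot v_1+\langle\nabla_wu(t,q,\mu)\circ x,V_1\rangle=L(q,v_1)+f(q,\mu).
\]
Since $D_qu=D_vL(q,v_1)$, we have $v_1=D_pH(q,D_qu)$ and $D_qu\cdot v_1-L(q,v_1)=H(q,D_qu)$. By \eqref{eq:fixed}, also $V_1=D_pH(x,D_qu(t,x,\mu))$. This is \eqref{eq:master}.

\smallskip
{\bf Step 3.} {\it Uniqueness.} Let $w$ be as in (ii). Fix $t\in(0,T)$ and a simple $x\in\bH$. Let $E_x\subset\bH$ be the finite dimensional space of functions which are constant on the level sets of $x$. By Peano's theorem, the problem
\[
\dot Y_s=t\,D_pH\big(Y_s,D_qw(ts,Y_s,Y_s)\big),\qquad Y_1=x,
\]
has a maximal solution $Y:(\alpha,1]\to E_x$, with $\alpha\ge0$. Let $\g$ be a $C^1$ curve in $\R^d$, and write $\dot\g=tv$. By \eqref{eq:simple}, the pair $(Y_s,Y_{s'})$ is optimal for $s'$ near $s$, so the chain rule applies to $w(ts,\g_s,Y_s)$. Using \eqref{eq:master} and Fenchel's inequality, we find
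\begin{equation}\label{eq:verif}
\begin{aligned}
\frac d{ds}w(ts,\g_s,Y_s)&=t\big(D_qw\cdot v_s-H(\g_s,D_qw)+f(\g_s,Y_s)\big)\\
&\le t\big(L(\g_s,v_s)+f(\g_s,Y_s)\big),
\end{aligned}
\end{equation}
with equality when $\g=Y(\omega)$.

{\it Claim.} We have $\alpha=0$, and $Y$ extends to a $C^1$ curve on $[0,1]$.

{\it Proof of the Claim.} By \eqref{eq:verif}, on each compact subinterval of $(\alpha,1]$ the curve $Y(\omega)$ minimizes $\int(L(\g,\dot\g/t)+f(\g,Y_s))\,ds$ among $C^1$ curves with the same endpoints. It therefore satisfies the Euler--Lagrange equation. With $\eta=D_vL(Y,\dot Y/t)$, this equation reads
\[
\dot Y=t\,D_pH(Y,\eta),\qquad\dot\eta=t\big(D_qf(Y,Y)-D_qH(Y,\eta)\big).
\]
By (A1)--(A3), this system is globally Lipschitz on $E_x\times E_x$. So $Y$ has a $C^1$ extension to $[\alpha,1]$. If $\alpha$ were positive, Peano's theorem would continue $Y$ beyond $\alpha$, contrary to maximality. The Claim follows.

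We integrate \eqref{eq:verif} over $(0,1]$ and use the continuity of $w$ at time $0$. This gives $w(t,q,x)\le J(t,q,Y;v)$ for all $q$ and all continuous $v$, with equality for $q=x(\omega)$ and $v=\dot Y(\omega)/t$. This velocity is thus a minimizer, and \eqref{eq:gradJ} shows that it equals $b(t,x(\omega),Y)$. By \eqref{eq:fixed}, $Y=S[t,x]$. Hence $w(t,q,x)=u(t,q,x)$ whenever $x$ is simple and $q\in\spt\sharp x$. Such pairs $(q,x)$ are dense in $\R^d\times\bH$, and both functions are continuous. So $w=u$.
\end{proof}

\section{Further implications}\label{sec:further}

In \cite[Proposition 5.1]{GM} the vectorial master equation is obtained for almost every $q$, and the remark which follows it proposes smoother data in order to reach every $q$. No additional assumption is needed.

\begin{corollary}
Assume {\rm(A1)--(A5)}. At every point of $(0,\infty)\times\R^d\times\cP$, the field $\cV=D_qu$ satisfies
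\begin{multline*}
\partial_t\cV+D_qH(q,\cV)+D_q\cV\,D_pH(q,\cV)\\
+\int_{\R^d}\nabla_w\cV(t,q,\mu)(y)\,D_pH\big(y,\cV(t,y,\mu)\big)\,\mu(dy)=D_qf(q,\mu).
\end{multline*}
\end{corollary}

\begin{proof}
Since $u$ and $D_qu$ are $C^1$, we have $D_q\partial_tu=\partial_tD_qu$, and $D^2_{qq}u$ is symmetric. It remains to differentiate \eqref{eq:master} in $q$, using Theorem \ref{thm:main}(i) for the integral.
\end{proof}

\begin{remark}
The potentials were used only to ensure that the maps $G(x)=D_qu_0(x,x)$ and $F(x)=D_qf(x,x)$ are Lipschitz on $\bH$ and satisfy \eqref{eq:mono}. If these two properties are assumed in place of {\rm(A2)} and the second half of {\rm(A3)}, the proof of Theorem \ref{thm:main} is unchanged. It therefore also covers separable displacement monotone games without a potential, which were treated under other regularity assumptions in \cite{BMM}.
\end{remark}

\end{document}
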